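\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{sublemma}{Sublemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathsf E}
\newcommand{\e}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}

\title{Local Limit Theorem for Young Systems\\ with Arbitrary Integrable Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For systems modelled by a Young tower we derive the local limit theorem from the global one. The return time $R$
is only assumed to be integrable, and stable manifolds need not contract exponentially. The $\R^d$-valued
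observable may be unbounded, discontinuous and non-minimal, and its limit law and normalization are arbitrary.
The local theorem always holds once the orbits making an excursion of macroscopic length are discarded. We give
a sharp condition for these orbits to be negligible; in the diffusive case it is $P(R>n)=o(n^{-1-d/2})$. Local
limit theorems for the stadium and for billiards with cusps follow.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Sz\'asz and Varj\'u \cite{SzV} proved a local limit theorem (LLT) for bounded H\"older observables of Young's
hyperbolic systems with exponential tails, and applied it to the planar Lorentz process. Global limit theorems
are now known much more widely: for polynomial tails, for billiards whose stable manifolds contract slowly, and
with stable as well as Gaussian limits. Local theorems have lagged behind, each requiring its own spectral
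analysis and its own extra hypotheses.

For independent, identically distributed summands there is no such gap: apart from arithmetic, the global
theorem implies the local one \cite{Sto}. Our aim is to decide whether this remains true for Young systems. We
show that there is exactly one obstruction, namely the orbits which spend a positive fraction of their time in
a single excursion from the base of the tower.

\subsection{Statement of theorems}

The precise definitions are in subsection \ref{ss:young}. Roughly, a \emph{general Young system} $(X,T,\nu)$ is
a totally ergodic factor of a Young tower $(\Delta,F,\mu)$ with integrable return time $R$, where contraction is
required only at the returns. A function is \emph{regular} if it is H\"older continuous in measure. A set is
\emph{thin} if the time spent in it during one excursion has finite moments of all orders. Functions on $X$ are
also regarded as functions on $\Delta$.

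For $f:X\to\R^d$ let $S_n=\sum_{j<n}f\circ T^j$. Given $\epsilon>0$, let $E_n\subset\Delta$ be the set of points
whose orbit visits the base during each $\lceil\epsilon n\rceil$ consecutive times in $[0,n)$. One always has
$\mu(E_n)\to1$.

\begin{theo}\label{t:main}
Suppose that
\begin{enumerate}
\item $(X,T,\nu)$ is a general Young system;
\item $f:X\to\R^d$ is regular;
\item for some vectors $a_n$ and invertible matrices $B_n$ with $\|B_n^{-1}\|\to0$, the variables
$Z_n=B_n^{-1}(S_n-a_n)$ converge in law to a variable $Z$ which is not concentrated on an affine hyperplane.
\end{enumerate}
Then $Z$ has a bounded continuous density $g$, and there are a closed subgroup $V$ spanning $\R^d$, a vector
$r$ and a measurable $\chi:X\to\R^d$ with $f-r-\chi\circ T+\chi\in V$, such that the following holds. Put
$b_n=|\det B_n|$. For every sufficiently small $\epsilon>0$, all bounded, almost everywhere continuous $u,v$ on
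$X$ and all $h\in C_c(\R^d)$,
\begin{equation}\label{e:llt}
 b_n\int_{E_n}u\cdot v\circ T^n\cdot h(S_n-z)\,d\mu-g\bigl(B_n^{-1}(z-a_n)\bigr)\,\mathcal L(nr-z)\longrightarrow0
\end{equation}
uniformly in $z\in\R^d$. Here
\[
 \mathcal L(z)=\iint u(x)v(x')\int_V h\bigl(z+z'+\chi(x')-\chi(x)\bigr)\,dl(z')\,d\nu(x)\,d\nu(x'),
\]
and $l$ is the Haar measure of $V$ for which the measure of a large ball is asymptotic to its volume.
\end{theo}

\begin{rem}
The support of $f$ is the smallest coset of a closed subgroup containing its values, and $f$ is \emph{minimal}
if no cohomologous function has a strictly smaller support. In that case the support is $V+r$, one can take
$\chi=0$, and $\mathcal L(nr-z)=\nu(u)\nu(v)\,l(h)$ for $z\in V+nr$.
\end{rem}

We say that \emph{the LLT holds} if \eqref{e:llt} is true with the integral taken over the whole space. By
Theorem \ref{t:main}, the lower bound in the LLT is always valid for $u,v,h\ge0$, and the LLT holds if and only if
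the integral over the complement $E_n^c$ is $o(1/b_n)$. Let
\[
 \tau(n)=\frac1{\int R\,dP}\sum_{j\ge n}P(R>j)
\]
be the probability of avoiding the base for $n$ steps; $P$ is the invariant probability on the base.

\begin{theo}\label{t:full}
Under the assumptions of Theorem \ref{t:main}, the LLT holds in each of the following cases.
\begin{enumerate}
\item[(a)] $b_n\tau(n)\to0$.
\item[(b)] $u$ vanishes outside a thin set, $b_n$ is regularly varying with index $\beta$, and
$P(R>n)=O(n^{-\beta'})$ for some $\beta'>\beta$. The last condition is automatic if $\beta<1$.
\item[(c)] $f$ is bounded with mean zero, and $\e\cdot f\ge1$ outside a thin set for some vector $\e$. Here the
convergence is uniform in the half-space $\e\cdot z\le\delta n$, for some $\delta>0$.
\end{enumerate}
\end{theo}

Case (c) puts no restriction on the tail or on the dimension, and it covers all $z=o(n)$. Case (a) is optimal
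on every aperiodic tower.

\begin{theo}\label{t:sharp}
Under the assumptions of Theorem \ref{t:main}, let $f$ be constant outside the base of the tower. Then the LLT
holds for all $u,v,h$ if and only if $b_n\tau(n)\to0$. For every $d$, every aperiodic tower with at least two
letters carries a bounded H\"older function of this kind which satisfies assumption 3 with $B_n=\sqrt n\,\mathrm{Id}$.
\end{theo}

By monotonicity, $\tau(n)=o(n^{-d/2})$ is equivalent to $P(R>n)=o(n^{-1-d/2})$. This gives

\begin{cor}\label{c:gauss}
If $P(R>n)=o(n^{-1-d/2})$, then every regular $f:X\to\R^d$ satisfying a nondegenerate central limit theorem with
normalization $\sqrt n$ satisfies the LLT. On each aperiodic tower violating this tail condition the
implication fails.
\end{cor}

Exponential tails give back the main theorem of \cite{SzV}. For $d\le2$ the condition follows from $R\in L^2$,
the usual hypothesis of the central limit theorem \cite{MV}. For $d\ge3$ it does not, so the central limit
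theorem can hold for all H\"older functions while the LLT fails.

\subsection{Some history}

The spectral method gives the LLT for Anosov maps \cite{GH}, for Gibbs--Markov maps \cite{AD}, and for Young
systems with exponential tails \cite{SzV,SzV2}. Gou\"ezel \cite{G05} reached expanding towers with
$P(R>n)=O(n^{-\beta})$, $\beta>2$, for scalar aperiodic observables. Dolgopyat and N\'andori \cite{DN} treated
flows and hyperbolic towers with polynomial tails, assuming exponential contraction along stable manifolds.

The closest work is that of Melbourne, P\`ene and Terhesiu \cite{MPT}. They prove multivariate $\alpha$-stable
and nonstandard Gaussian LLTs for intermittent maps and flows, with $u,v$ supported away from the neutral
orbits. They list four limitations:
\begin{enumerate}
\item[(i)] the induced observable and the return time must be jointly nondegenerate;
\item[(ii)] further technical assumptions are needed when $d\ge\alpha^2$;
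\item[(iii)] subexponential contraction along stable manifolds is unresolved, even in the standard Gaussian regime;
\item[(iv)] the uniformly hyperbolic induced map must be a first return map.
\end{enumerate}
For maps, our theorems are free of (i), (iii) and (iv). For tails of index $\alpha$ and $\beta=d/\alpha$, case (b)
is their range $d<\alpha^2$. Case (c) is modelled on their positivity condition for $d\ge\alpha^2$, but needs
neither a H\"older exponent close to $1$ nor a restriction on the supports of $u,v$. Subsection \ref{ss:sharp}
shows that (ii) cannot be removed altogether. Unlike \cite{DN,MPT}, we do not treat flows.

Deducing a local theorem from a global one by freezing part of the configuration is an idea of Dobrushin and
Tirozzi \cite{DT}, who used it for Gibbs fields. Lemma \ref{l:mix} is a version of Gou\"ezel's mixing form of
Eagleson's theorem \cite{G20}, and Lemma \ref{l:visits}(b) follows the argument of Hoffmann-J{\o}rgensen
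\cite{HJ}. Test functions with compactly supported Fourier transform are used as in \cite{Bre,SzV}.

\subsection{Probabilistic ideas: why does the global theorem imply the local one?}

By Fourier inversion, one has to show that $\int e^{itS_n}d\mu$ is small at the frequencies $t$ which the global
theorem at time $n$ does not see. For each small such $t$ there is a shorter time $m$ at which the global theorem
does see it: $tS_m$ is spread over a distance of order one. We cut $[0,n)$ into blocks and freeze the orbit
outside a stretch of length $m$ in the middle of each block. These stretches become almost independent, and each
contributes a factor $1-c$. Only the blocks in which the orbit visits the base can be used. Orbits that never
visit it give no cancellation, and they may put the mass $\tau(n)$ on a single point. No transfer operator is
needed, and neither is a reduction to a one-sided tower.

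Section 2 contains the setting and three preliminary lemmas. Section 3 is devoted to the Fourier transform, and
section 4 to the proof of Theorem \ref{t:main}. In section 5 we prove Theorems \ref{t:full} and \ref{t:sharp}
and turn to billiards. A large deviation estimate is postponed to the Appendix.

\section{Prerequisites}

Positive constants $C,c$ and $\theta<1$ may change from line to line. We write $O(n^{-\infty})$ for a quantity
which is $O(n^{-M})$ for every $M$. Scalar products are often written by juxtaposition.

\subsection{Young systems}\label{ss:young}

Let $\mathcal A$ be a finite or countable alphabet, $\sigma$ the shift on $\Sigma=\mathcal A^{\Z}$, and $P$ an
invariant probability. For a word $w$ of length $|w|$, let $P[w]$ be the probability that
$\omega_0\dots\omega_{|w|-1}=w$. We assume that these numbers are positive and that
\begin{equation}\label{e:gibbs}
 \Bigl|\log\frac{P[xwy]\,P[w]}{P[xw]\,P[wy]}\Bigr|\le C\theta^{|w|}
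\end{equation}
for all words $x,w,y$, including the empty one. This is the bounded distortion property of a Gibbs--Markov map
with full branches: $P[xwy]/P[wy]$ and $P[xw]/P[w]$ are averages of the inverse Jacobian of the branch $x$ over
subsets of the cylinder $w$. For empty $w$ it shows that $P$ is, up to a bounded factor, the product of the law
$P^-$ of the past $(\omega_k)_{k<0}$ and the law $P^+$ of the future $(\omega_k)_{k\ge0}$.

Let $R:\mathcal A\to\{1,2,\dots\}$, put $R(\omega)=R(\omega_0)$, and assume $\bar R=\int R\,dP<\infty$. For a word,
$R(w)$ is the sum of $R$ over its letters. The \emph{tower} is $\Delta=\{(\omega,\ell):0\le\ell<R(\omega)\}$. The map
$F$ raises the level $\ell$ by one and sends $(\omega,R(\omega)-1)$ to $(\sigma\omega,0)$. It preserves
$\mu=\bar R^{-1}P\times\text{(counting measure)}$. We identify the \emph{base} $Y=\{\ell=0\}$ with $\Sigma$.

Let $q$ be the greatest common divisor of the values of $R$; the tower is \emph{aperiodic} if $q=1$. The residues
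of $\ell$ modulo $q$ divide $\Delta$ into \emph{cyclic classes}, and $F^q$ is mixing on each of them
\cite[Theorem 1]{Y99}. Thus, if $\E$ denotes averaging over the cyclic classes, then
\begin{equation}\label{e:mixing}
 \int U\cdot W\circ F^n\,d\mu-\int \E U\cdot(\E W)\circ F^n\,d\mu\to0\qquad(U,W\in L^2).
\end{equation}
An \emph{$L$-cylinder} is a subset of $\Delta$ obtained by fixing $\ell$ and the $\omega_k$ with $|k|\le L$. A function
is \emph{$L$-local} if it is constant on $L$-cylinders, and \emph{local} if this holds for some $L$.

\begin{defi}
A probability preserving map $(X,T,\nu)$ of a separable metric space is a \emph{general Young system} if all powers
of $T$ are ergodic and there is a tower with a measure preserving map $\pi:\Delta\to X$ such that $\pi F=T\pi$ and,
after removal of a null set, the image of each $L$-cylinder has diameter at most $C\theta^L$.
\end{defi}

The systems of \cite{Y98,SzV} are of this kind, even if their exponential tail axiom is replaced by integrability.
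The letters are the $s$-subsets of the hyperbolic product set, and $\Sigma$ is the space of two-sided itineraries of
the return map. Two orbits with the same letters for $|k|\le L$ are compared with a third one, lying $L$ returns
earlier on the stable disk of the first and on the unstable disk of the second. This gives the diameter bound, and
it uses contraction only by a fixed factor per return. Expanding towers are included too, with $\pi$ independent
of the past. An aperiodic tower with its symbolic metric is itself a general Young system.

\begin{defi}
A measurable $f:X\to\R^d$ is \emph{regular} if there are $L$-local functions $f_L$, $L\ge0$, with
\begin{equation}\label{e:reg}
 \int\min(1,|f-f_L|)\,d\mu\le C\theta^L .
\end{equation}
A set $X_0\subset X$ is \emph{thin} if $R_0(\omega)=\#\{\ell<R(\omega):\pi(\omega,\ell)\in X_0\}$ has finite moments of
all orders.
\end{defi}

H\"older functions are regular, and so are functions uniformly H\"older on the images of the $0$-cylinders, such as
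the free flight functions of \cite{SzV,SzV2}. More generally, suppose that for some $\eta>0$ and each $s>0$ there is
a set of measure at least $1-Cs^\eta$ on which $\dist(x,x')\le s$ implies $|f(x)-f(x')|\le Cs^\eta$. Then $f$ is
regular: take $s=C\theta^L$, and define $f_L$ on each cylinder by evaluating $f$ at a point of this set whenever
possible. This allows jumps and poles.

\subsection{Visits to the base}

A \emph{visit time} of $\xi\in\Delta$ is a $j$ with $F^j\xi\in Y$. An \emph{excursion} runs from one visit time to
just before the next, and carries one letter. Let $N_n$ be the number of visit times in $[0,n)$. The first
nonnegative visit time equals $j$ with probability $P(R>j)/\bar R$, so $\mu(N_n=0)=\tau(n)$.

By \eqref{e:gibbs} we have the following \emph{renewal property}. Let a visit time $\varsigma\ge0$ be a stopping time.
Given the initial level and the letters used during $[0,\varsigma)$, the law of the subsequent letters lies between
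$cP^+$ and $CP^+$.

\begin{lemma}\label{l:visits}
Let $M\ge1$ be an integer and $0<\epsilon\le1/(4M)$. There is $C$ such that for large $n$ and all $N\ge1$
\begin{enumerate}
\item[(a)] $\mu(E_n^c)\le C\tau(\lfloor\epsilon n/2\rfloor)$;
\item[(b)] $\mu(E_n\cap\{N_n\le N\})\le C(N/n)^M$;
\item[(c)] $\mu(E_n^c\cap\{1\le N_n\le N\})\le CN\,P(R>\epsilon n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n'=\lceil\epsilon n\rceil$ and let $\varsigma_0$ be the first nonnegative visit time.

(a) An interval of $n'$ integers in $[0,n)$ contains one of $O(1/\epsilon)$ fixed intervals of length
$\lfloor\epsilon n/2\rfloor$.

(b) Let $\varsigma_{j+1}$ be the first visit time not earlier than $\varsigma_j+n'$. On $E_n$ we have
$\varsigma_M<(2M+1)n'\le n$. If also $N_n\le N$, then each $[\varsigma_j,\varsigma_{j+1})$, $j<M$, consists of at most $N$
excursions. By the renewal property and Markov's inequality, each of these $M$ events has conditional probability
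at most $CN\bar R/n'$ given the preceding ones.

(c) Either one of the first $N$ excursions starting from $\varsigma_0$ is longer than $n'$, or
$n'\le\varsigma_0<n$ and these $N$ excursions have total length at least $n-\varsigma_0$. The first event has measure
at most $CNP(R>n')$. The second has measure at most
\[
 C\sum_{j=n'}^{n-1}P(R>j)\,P\bigl(R(\omega_0\dots\omega_{N-1})\ge n-j\bigr)\le CP(R>n')\,N\bar R. \qedhere
\]
\end{proof}

\subsection{Two consequences of the global limit theorem}

From now on the assumptions of Theorem \ref{t:main} are in force. Let $\varphi$ be the characteristic function of $Z$.

\begin{lemma}\label{l:mix}
For bounded measurable $U,W$ on $\Delta$, locally uniformly in $\zeta\in\R^d$,
\[
 \int U\cdot W\circ F^n\,e^{i\zeta Z_n}\,d\mu-\varphi(\zeta)\int U\cdot W\circ F^n\,d\mu\to0 .
\]
\end{lemma}

\begin{proof}
By tightness we may fix $\zeta$. Note that $Z_n\circ F-Z_n=B_n^{-1}(f\circ F^n-f)\to0$ in measure. Hence the
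integrals of $e^{i\zeta Z_n}$ over the cyclic classes differ by $o(1)$, which proves the claim when $U=\E U$ and
$W=\E W$.

By bilinearity it remains to treat the case where $\E U=0$ or $\E W=0$. Then the second integral tends to zero. For
fixed $N$, the first is bounded by $o(1)$ plus the $L^2$ norm of $N^{-1}\sum_{j<N}(U\cdot W\circ F^n)\circ F^j$. By
\eqref{e:mixing}, the upper limit of the square of this norm is at most
\[
 N^{-2}\sum_{j,j'<N}\bigl\|\E(\bar U\cdot U\circ F^{|j-j'|})\bigr\|_\infty\,
 \bigl\|\E(\bar W\cdot W\circ F^{|j-j'|})\bigr\|_\infty .
\]
The terms are bounded and, again by \eqref{e:mixing}, tend to zero as $|j-j'|\to\infty$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{l:double}
There is $\Lambda\ge1$ such that $\|B_m^{-1}B_n\|\le2^\Lambda$ whenever $m\ge1$ and $2m\le n\le2m+2q$.
\end{lemma}

\begin{proof}
The variables $B_m^{-1}(S_n-2a_m)=Z_m+Z_m\circ T^m+B_m^{-1}S_{n-2m}\circ T^{2m}$ form a tight family. They differ from
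$B_m^{-1}B_nZ_n$ by constants. Suppose that $\|B_m^{-1}B_n\|\to\infty$ along a sequence. Dividing by this norm and
passing to a subsequence, we obtain a matrix $\Pi\ne0$ for which $\Pi Z$ is almost surely constant. This contradicts
assumption 3.
\end{proof}

\section{Properties of the Fourier transform}

\subsection{Switching a piece of the orbit}

Let $\W_m$ be the set of words with $R(w)=m$. By \eqref{e:mixing},
\[
 p_m:=\sum_{w\in\W_m}P[w]=\bar R\,\mu(Y\cap F^{-m}Y)\to q/\bar R\qquad(m\to\infty,\ q\mid m).
\]
Let $Q_m$ be the measure on quadruples $(\omega^-,w,w',\omega^+)$, with $w,w'\in\W_m$, which is the product of $P^-$,
the weights $P[w]$ and $P[w']$, and $P^+$. Let $\xi=\omega^-w\,\omega^+$ and $\xi'=\omega^-w'\omega^+$ be the points of $Y$
obtained by concatenation, the middle word starting at index $0$. By \eqref{e:gibbs}, the image of $Q_m$ under each
of $\xi,\xi',F^m\xi,F^m\xi'$ is at most $CP$. The effect of the switch on the Birkhoff sum is
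\[
 \Theta=\sum_{j\in\Z}\bigl(f(F^j\xi')-f(F^j\xi)\bigr).
\]
To control it, let $\psi(\omega)$, $\psi_k(\omega)$ and $\delta_k(\omega)$ be the sums of $f$, $f_k$ and $|f-f_k|$ over the
points $(\omega,\ell)$, $0\le\ell<R(\omega)$. By \eqref{e:reg}, $\int\min(1,\delta_k)\,dP\le C\theta^k$. Therefore
\[
 G=\sum_{k\ge0}\bigl(\delta_k\circ\sigma^k+\delta_k\circ\sigma^{-k-1}\bigr)
\]
is finite almost everywhere. On an excursion separated from the middle word by $k$ letters, $f_k$ takes the same
values along both orbits. So the series $\Theta$ converges absolutely $Q_m$-almost everywhere. For $\omega$ beginning
with $w$, the sum $\Phi(w)=\sum_{k<|w|}\psi_{\min(k,|w|-1-k)}(\sigma^k\omega)$ depends only on $w$, and
\begin{align}
 |S_m(\omega)-\Phi(w)|&\le G(\omega)+G(F^m\omega),\label{e:phi1}\\
 |\Theta-\Phi(w')+\Phi(w)|&\le G(\xi)+G(F^m\xi)+G(\xi')+G(F^m\xi').\label{e:phi2}
\end{align}
Define
\[
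 D_m(t)=\int|e^{it\Theta}-1|^2\,dQ_m,\qquad \Gamma=\{t\in\R^d: D_m(t)=0\text{ for all }m\}.
\]
Then $\Gamma$ is a closed subgroup, and each $D_m$ is continuous, $\Gamma$-periodic and at most $4p_m^2$.

\begin{lemma}\label{l:scale}
There are $\rho,\kappa>0$ and $m_*\ge1$ such that $D_m(t)\ge\kappa$ whenever $m\ge m_*$, $q\mid m$ and
$2^{-\Lambda}\rho\le|B_m^*t|\le\rho$.
\end{lemma}

\begin{proof}
The set $\{|\varphi|=1\}$ is a closed subgroup. By assumption 3 it contains no line, so it is discrete. Choose $\rho$
such that $|\varphi(\zeta)|<1$ for $0<|\zeta|\le\rho$.

If $|B_m^*t|\le\rho$, then $|t|\le\rho\|B_m^{-1}\|\to0$, while the right sides of \eqref{e:phi1} and \eqref{e:phi2} are
tight uniformly in $m$. Hence, uniformly in such $t$,
\begin{align*}
 D_m(t)&=2p_m^2-2\Bigl|\sum_{w\in\W_m}P[w]e^{it\Phi(w)}\Bigr|^2+o(1)\\
 &=2p_m^2-2\Bigl|\bar R\int_{Y\cap F^{-m}Y}e^{itS_m}d\mu\Bigr|^2+o(1)
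 =2p_m^2\bigl(1-|\varphi(B_m^*t)|^2\bigr)+o(1).
\end{align*}
The last step is Lemma \ref{l:mix} with $U=W=1_Y$.
\end{proof}

\subsection{Minimality}

Consider the equation
\begin{equation}\label{e:cob}
 e^{i\gamma f}=\lambda\,H\circ F/H,\qquad |\lambda|=1,\quad |H|=1,
\end{equation}
with $H$ measurable on $\Delta$. Let $\Gamma_X$ be the group of those $\gamma$ for which it has a solution $H$ coming
from a function on $X$. The arithmetic of $f$ on $\Delta$ can differ from that on $X$ (see \cite{G05}), so we need
two lemmas.

\begin{lemma}\label{l:cob}
If $\gamma\in\Gamma$, then \eqref{e:cob} has a solution on $\Delta$.
\end{lemma}

\begin{proof}
Let $\xi,\eta$ belong to the same cyclic class. Call $\xi^*$ a \emph{bridge} if its orbit has the letters and levels of
the orbit of $\xi$ before some negative visit time, and those of the orbit of $\eta$ from some positive visit time on.
Bridges exist, since $\W_m\ne\emptyset$ for large multiples $m$ of $q$, and there are countably many. Put
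\[
 K(\xi,\eta)=\exp\Bigl(i\gamma\sum_{j<0}\bigl(f(F^j\xi^*)-f(F^j\xi)\bigr)
 +i\gamma\sum_{j\ge0}\bigl(f(F^j\xi^*)-f(F^j\eta)\bigr)\Bigr).
\]
By \eqref{e:gibbs}, for almost every $(\xi,\eta)$ the past of $\xi$ before any visit and the future of $\eta$ after any
visit avoid a prescribed $P^-\times P^+$-null set. So the series converge, as $\Theta$ does. Any two bridges differ
by a switch of two words of equal duration, and $e^{i\gamma\Theta}=1$ almost everywhere. Thus $K$ does not depend
on the bridge. Set $K=0$ for points in different classes. Using $F\xi^*$ as a bridge, we get
\[
 K(F\xi,F\eta)=e^{i\gamma(f(\eta)-f(\xi))}K(\xi,\eta).
\]
This says that the nonzero compact operator $\mathcal KH(\eta)=\int K(\xi,\eta)H(\xi)\,d\mu(\xi)$ commutes with the unitary
operator $H\mapsto e^{-i\gamma f}H\circ F$. The latter therefore preserves a finite dimensional eigenspace of
$\mathcal K^*\mathcal K$, and so has an eigenfunction. Its modulus is constant by ergodicity.
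\end{proof}

For bounded $U,W$ on $\Delta$ write $c_n(t)=\int U\cdot W\circ F^n\,e^{itS_n}d\mu$.

\begin{lemma}\label{l:descend}
$T$ is mixing. If $\gamma\in\Gamma\setminus\Gamma_X$ and $U,W$ come from functions on $X$, then $c_n(\gamma)\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the $\sigma$-algebra generated by $\pi$, let $H$ solve \eqref{e:cob}, and put
$\tilde H=\mu(H\mid\mathcal B)$. The conditional expectations of $H\circ F$ on $\mathcal B$ and on the smaller algebra
$F^{-1}\mathcal B$ are $\bar\lambda e^{i\gamma f}\tilde H$ and $\tilde H\circ F$. They have the same $L^2$ norm, so they are
equal. Hence $|\tilde H|$ is constant, and either $\tilde H=0$ or a multiple of $\tilde H$ solves \eqref{e:cob} on $X$,
with the same $\lambda$.

If $\varpi^q=1$, then $H\varpi^\ell$ is also a solution, with $\lambda/\varpi$ in place of $\lambda$. For
$\gamma\notin\Gamma_X$ it follows that $\int WH\varpi^\ell\,d\mu=0$ for all such $\varpi$, that is, $\E(WH)=0$. Then
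$c_n(\gamma)=\lambda^n\int U\bar H\cdot(WH)\circ F^n\,d\mu\to0$ by \eqref{e:mixing}.

Finally take $\gamma=0$ and $H=1$. As $T^q$ is ergodic, $\mu(\varpi^\ell\mid\mathcal B)=0$ for $\varpi\ne1$. So $\E W$ is
constant for every $W$ coming from $X$, and \eqref{e:mixing} shows that $T$ is mixing.
\end{proof}

\subsection{A decay estimate}

From here on $L=\lceil\log^2n\rceil$. Let $A$ be either $E_n$ or $\{N_n\ge1\}$, let $U,W$ be bounded local functions, and put
\[
 \Psi_n(t)=\int_AU\cdot W\circ F^n\,e^{itS_n}\,d\mu .
\]

\begin{prop}\label{p:key}
Fix $\kappa,t_0>0$. There are $C,c>0$ such that the following holds for large $n$. If $|t|\le t_0$, $m\le\epsilon n$ and
$D_m(t)\ge\kappa$, then for every integer $I\ge1$
\[
 |\Psi_n(t)|\le C\mu\bigl(A\cap\{N_n\le CI(m+L)\}\bigr)+Ce^{-cI}+O(n^{-\infty}),
\]
uniformly in $t$, $m$ and $I$.
\end{prop}

\begin{proof}
Note that $q\mid m$ and $p_m\ge\sqrt\kappa/2$. By \eqref{e:reg}, replacing $S_n$ by $S_n^L=\sum_{j<n}f_L\circ F^j$ changes
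$\Psi_n(t)$ by $O(n\theta^L)=O(n^{-\infty})$.

\emph{Good pairs.} Let $x,y$ be words of length $2L$ and $w\in\W_m$. Along an orbit which reads $xwy$, let
$\Phi_L(x,w,y)$ be the sum of $f_L$ over the excursions of $w$, of the last $L$ letters of $x$ and of the first $L$
letters of $y$. It depends only on $x,w,y$, and no other value of $f_L$ along the orbit depends on $w$.

Take for $x$ the last $2L$ letters of $\omega^-$ and for $y$ the first $2L$ letters of $\omega^+$. Then
$|\Theta-\Phi_L(x,w',y)+\Phi_L(x,w,y)|$ is at most the sum, over $\omega\in\{\xi,\xi'\}$, of
\[
 \sum_{k=-L}^{m+L}\delta_L(\sigma^k\omega)+\sum_{k\ge L}\bigl(\delta_k(\sigma^{-k-1}\omega)+\delta_k(\sigma^kF^m\omega)\bigr).
\]
The minimum of $1$ and this expression has $Q_m$-integral $O(n\theta^L)$. So the numbers
\[
 D(x,y)=\sum_{w,w'\in\W_m}P[w]P[w']\,\bigl|e^{it\Phi_L(x,w',y)}-e^{it\Phi_L(x,w,y)}\bigr|^2\le4
\]
satisfy $\sum_{x,y}P[x]P[y]D(x,y)\ge3\kappa/4$ for large $n$. Put $K_0=64\bar R/\kappa$, and call $(x,y)$ \emph{good} if
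$D(x,y)\ge\kappa/4$ and $R(x),R(y)\le K_0L$. By Markov's inequality,
\begin{equation}\label{e:good}
 \sum_{(x,y)\text{ good}}P[x]P[y]\ge\kappa/8-4\bar R/K_0=\kappa/16 .
\end{equation}

\emph{Good blocks.} Let $L'$ be the least multiple of $q$ exceeding $(K_0+1)L$. All visit times of an orbit are
congruent modulo $q$ to one $j_0\in[0,q)$. Cut $[j_0,\infty)$ into \emph{blocks} of length $m+2L'$. The \emph{core} of
a block is its central interval $[j,j+m)$. A block is \emph{good} if $j$ and $j+m$ are visit times, and the $2L$
letters before the core and the $2L$ letters after it form a good pair. The excursions of these letters lie inside
the block. Consequently, replacing the word in the core of a good block by another element of $\W_m$ does not change
which blocks are good. Let $J$ be the number of good blocks contained in $[0,n)$.

\emph{Each good block gives a contraction.} The \emph{itinerary} of a point consists of its level and of the word
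running from $\omega_{-L}$ to the $L$th letter after the one in use at time $n$. The set of points with a given
itinerary has measure $P[\text{word}]/\bar R$. For large $n$ the itinerary determines $U$, $W\circ F^n$, $1_A$ and $S_n^L$.

Call two itineraries equivalent if they differ only in the cores of the good blocks in $[0,n)$. An equivalence class
is parametrized by $(w_1,\dots,w_J)\in\W_m^J$, the good pairs $(x_k,y_k)$ being fixed. On a class, $U$ and $W\circ F^n$
are constant. So is $1_A$, because a core is bounded by visit times and $m\le\epsilon n$. Moreover,
\[
 S_n^L=\text{const}+\sum_{k=1}^J\Phi_L(x_k,w_k,y_k).
\]
Apply \eqref{e:gibbs} with $x_k$, and then with $y_k$, as the middle word. It shows that replacing $w_k$ by $w_k'$
multiplies the measure of the itinerary by $(1+O(\theta^{2L}))P[x_kw_k'y_k]/P[x_kw_ky_k]$. Hence the conditional law on
the class is $(1+O(n\theta^{2L}))\prod_kP_k(w_k)$, where $P_k$ is the probability on $\W_m$ proportional to
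$P[x_kwy_k]$. By \eqref{e:gibbs}, $P_k(w)\ge cP[w]$. Therefore
\[
 \Bigl|\sum_wP_k(w)e^{it\Phi_L(x_k,w,y_k)}\Bigr|^2\le1-cD(x_k,y_k)\le(1-c_1)^2
\]
for a constant $c_1>0$. Summing over the classes,
\begin{equation}\label{e:J}
 |\Psi_n(t)|\le C\int_A(1-c_1)^J\,d\mu+O(n^{-\infty}).
\end{equation}

\emph{Many visits produce many good blocks.} Let $\varsigma_1$ be the first nonnegative visit time. The $k$th trial tests
whether the block following the one containing $\varsigma_k$ is good. Let $\varsigma_{k+1}$ be the first visit time after
the tested block. The outcome of the trial is known at time $\varsigma_{k+1}$. The distance $j$ from $\varsigma_k$ to the
tested core is a multiple of $q$ and at least $L'$. By the renewal property, \eqref{e:gibbs} and \eqref{e:good}, the
conditional probability of success is at least
\[
 c\sum_{(x,y)\text{ good}}p_{j-R(x)}\,P[x]\,p_m\,P[y]\ge c_2>0,
\]
since $j-R(x)$ is a multiple of $q$ and at least $L$. Each interval $[\varsigma_k,\varsigma_{k+1})$ contains at most
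$2(m+2L')$ visit times. So if $N_n>2I(m+2L')$, the first $I$ tested blocks lie in $[0,n)$. The integral of $(1-c_1)^J$
over this event is thus at most $(1-c_1c_2)^I$. Together with \eqref{e:J} this proves the proposition.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Fix an integer $M\ge\Lambda(d+1)+1$ and $0<\epsilon\le1/(4M)$, and take $A=E_n$. Until Step 4 the functions $U,W$ are
bounded and local. Fix also $t_0$, and consider only frequencies of modulus at most $t_0$.

\medskip\noindent\emph{Step 1: the time scale of a frequency.}
Put $m_0=n$ and $m_j=q\lfloor2^{-j}n/q\rfloor$ for $j\ge1$. Then $0\le m_{j-1}-2m_j<2q$. As long as $m_j\ge1$,
Lemma \ref{l:double} gives
\begin{equation}\label{e:growth}
 \|B_{m_j}^{-1}B_n\|\le2^{\Lambda j},\qquad b_n\le2^{\Lambda dj}b_{m_j}.
\end{equation}
In particular $b_n=O(n^{\Lambda d})$.

Choose $r_0>0$ such that $|B_m^*s|\le\rho$ whenever $|s|\le2r_0$ and $m\le2m_*+2q$. Suppose that $|s|\le2r_0$ and
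$|B_n^*s|>\rho$, and let $j=j(s)\ge1$ be the first index with $|B_{m_j}^*s|\le\rho$. Since the sequence $(m_j)$ passes
through $[m_*,2m_*+2q]$, this index exists and $m_j\ge m_*$. By Lemma \ref{l:double},
$|B_{m_j}^*s|\ge2^{-\Lambda}\rho$. So Lemma \ref{l:scale} and \eqref{e:growth} yield
\begin{equation}\label{e:js}
 D_{m_j}(\gamma+s)\ge\kappa\quad(\gamma\in\Gamma),\qquad |B_n^*s|\le2^{\Lambda j}\rho .
\end{equation}
Every $s\ne0$ satisfies $|B_n^*s|>\rho$ for large $n$. Hence $\Gamma$ has no nonzero element of modulus at most $2r_0$.
It is discrete, and the balls of radius $r_0$ around its points are disjoint.

\medskip\noindent\emph{Step 2: bounds on $\Psi_n$.}
Let $\gamma\in\Gamma$, $|s|<r_0$ and $j=j(s)$, and suppose $2^{-j}\le\epsilon$. Apply Proposition \ref{p:key} with $m=m_j$
and $I=\lceil Mj/c\rceil$. As $2^j\le n$, we have $L\le Cj^22^{-j}n$, so $I(m_j+L)\le Cj^32^{-j}n$. By Lemma
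\ref{l:visits}(b),
\[
 |\Psi_n(\gamma+s)|\le C(j^32^{-j})^M\le C2^{-\Lambda(d+1)j}.
\]
For all other $|s|<r_0$ the quantity $|B_n^*s|$ is bounded. In view of \eqref{e:js}, we obtain
\begin{equation}\label{e:near}
 |\Psi_n(\gamma+s)|\le C(1+|B_n^*s|)^{-d-1}\qquad(\gamma\in\Gamma,\ |s|<r_0).
\end{equation}
On a compact set disjoint from $\Gamma$, the maximum of finitely many functions $D_m$ is bounded below. There
Proposition \ref{p:key} with $I=L$ gives, uniformly,
\begin{equation}\label{e:far}
 |\Psi_n(t)|\le C(L^2/n)^M=o(1/b_n).
\end{equation}

\medskip\noindent\emph{Step 3: Fourier inversion.}
For $\gamma\in\Gamma$, Lemma \ref{l:cob} gives $e^{i\gamma S_n}=\lambda^n\bar H\cdot H\circ F^n$. Apply Lemma \ref{l:mix} to
$U\bar H$ and $WH$. Since $\mu(A)\to1$, for fixed $\zeta$ we get
\begin{equation}\label{e:centre}
 \Psi_n\bigl(\gamma+(B_n^*)^{-1}\zeta\bigr)=e^{i\zeta B_n^{-1}a_n}\bigl(\varphi(\zeta)c_n(\gamma)+o(1)\bigr).
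\end{equation}
Take $\gamma=0$ and $U=W=1$. Then \eqref{e:near} shows that $|\varphi(\zeta)|\le C(1+|\zeta|)^{-d-1}$, so $Z$ has a bounded
continuous density $g$.

Let $\mathcal H$ be the class of continuous functions $h(z)=O((1+|z|)^{-d-1})$ whose Fourier transform
$\hat h(t)=\int h(z)e^{-itz}dz$ has compact support. For $h\in\mathcal H$,
\[
 \int_AU\cdot W\circ F^n\,h(S_n-z)\,d\mu=(2\pi)^{-d}\int\hat h(t)e^{-itz}\Psi_n(t)\,dt .
\]
By \eqref{e:far}, only finitely many balls $|t-\gamma|<r_0$ matter. In each of them substitute
$t=\gamma+(B_n^*)^{-1}\zeta$ and use \eqref{e:near}, \eqref{e:centre} and dominated convergence. The variable $z$ enters
only through a factor of modulus one. Hence, uniformly in $z$,
\begin{equation}\label{e:sum}
 b_n\int_AU\cdot W\circ F^n\,h(S_n-z)\,d\mu
 =g\bigl(B_n^{-1}(z-a_n)\bigr)\sum_{\gamma\in\Gamma}\hat h(\gamma)e^{-i\gamma z}c_n(\gamma)+o(1).
\end{equation}

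\medskip\noindent\emph{Step 4: general $u$ and $v$.}
Fix a Schwartz function $\vartheta\ge0$ with integral one and compactly supported Fourier transform. Then
$h_0=\vartheta*(1+|\cdot|)^{-d-1}$ belongs to $\mathcal H$ and is bounded below by $c(1+|z|)^{-d-1}$.

Let $u,v$ be as in the theorem. Replace them by their averages over $k$-cylinders. The pointwise errors are bounded by
their essential oscillations $\Omega_k,\Omega_k'$ over these cylinders. These are bounded local functions. They tend to
zero in $L^2$ as $k\to\infty$, because the images of the cylinders shrink and $u,v$ are almost everywhere continuous.
Apply \eqref{e:sum} with $h_0$ to the pairs $(\Omega_k,1)$ and $(1,\Omega_k')$. It shows that the replacement changes the
left side of \eqref{e:sum} by at most $C(\|\Omega_k\|_2+\|\Omega_k'\|_2)+o(1)$. The same bound holds for the right side. So
\eqref{e:sum} is valid for $U=u$ and $W=v$.

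\medskip\noindent\emph{Step 5: the arithmetic.}
If $t\notin\Gamma$, then \eqref{e:far} gives $c_n(t)\to0$ for local $U,W$, and by density for all bounded $U,W$. If $t\in\Gamma_X$,
then $|c_n(t)|=1$ for $U=H$ and $W=\bar H$. Thus $\Gamma_X\subset\Gamma$, and $\Gamma_X$ is generated by linearly independent
vectors $\gamma_k$. Choose solutions $(\lambda_k,H_k)$ of \eqref{e:cob} on $X$ for these vectors, and then $r$ and $\chi$ with
$e^{i\gamma_kr}=\lambda_k$ and $e^{i\gamma_k\chi}=H_k$. The group
\[
 V=\{z:\gamma z\in2\pi\Z\text{ for all }\gamma\in\Gamma_X\}
\]
spans $\R^d$, and $f-r-\chi\circ T+\chi\in V$.

By Lemma \ref{l:descend}, the terms of \eqref{e:sum} with $\gamma\notin\Gamma_X$ tend to zero, while for $\gamma\in\Gamma_X$
\[
 c_n(\gamma)=e^{in\gamma r}\,\nu(ue^{-i\gamma\chi})\,\nu(ve^{i\gamma\chi})+o(1).
\]
The Poisson formula $\sum_{\gamma\in\Gamma_X}\hat h(\gamma)e^{i\gamma z}=\int_Vh(z+z')\,dl(z')$ now turns \eqref{e:sum} into
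\eqref{e:llt} for $h\in\mathcal H$.

If $h\in C_c(\R^d)$, its convolutions with $\delta^{-d}\vartheta(\cdot/\delta)$ belong to $\mathcal H$ and differ from $h$ by at most
$o(1)h_0$ as $\delta\to0$. Both terms of \eqref{e:llt} are uniformly bounded for $h_0$ and $u=v=1$. So \eqref{e:llt} holds
for $h$, and Theorem \ref{t:main} is proved.

It remains to justify the remark following the theorem. Let $V'+r'$ be the support of $f$. Each $\gamma$ annihilating $V'$
solves \eqref{e:cob} with $H=1$ and $\lambda=e^{i\gamma r'}$, and $\lambda$ is determined by $\gamma$ since $T$ is mixing. Hence
$V+r\subset V'+r'$. If $f$ is minimal, these cosets are equal, and we may choose all $H_k=1$ and $\chi=0$. \qed

\section{Long excursions and slowly mixing billiards}

\subsection{Proof of Theorem \ref{t:full}}

(a) Fix $j$ with $2^{-j}\le\epsilon/2$. By Lemma \ref{l:visits}(a) and \eqref{e:growth},
$b_n\mu(E_n^c)\le Cb_{m_j}\tau(m_j)\to0$.

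\medskip
(b) Since $R$ is integrable, $nP(R>n)\to0$; if $\beta<1$ we may therefore take $\beta'=1$. Repeat section \ref{s:proof}
with $A=\{N_n\ge1\}$. By Lemma \ref{l:visits}(c), the bound \eqref{e:near} acquires the extra term
$Cj(m_j+L)P(R>\epsilon n)$ on the set where $j(s)=j$, and this set has volume at most $C/b_{m_j}$. The bound \eqref{e:far}
acquires the extra term $CL^2P(R>\epsilon n)$. The integral of the extra terms over $|t|\le t_0$ is at most
\[
 CP(R>\epsilon n)\Bigl(L^2+\sum_{j\ge1:\ m_j\ge1}\frac{j\,m_j}{b_{m_j}}\Bigr).
\]
By Potter's bounds, the bracket is $O(n/b_n)$ if $\beta<1$, and $n^{o(1)}$ if $\beta\ge1$. In both cases the product is
$o(1/b_n)$. So \eqref{e:llt} holds with $\{N_n\ge1\}$ in place of $E_n$.

If $u$ vanishes outside a thin set, H\"older's inequality gives, for every $\eta>0$,
\[
 \mu(u\ne0,\ N_n=0)\le\int R_0\,1_{\{R>n\}}\,dP\le C_\eta P(R>n)^{1-\eta}.
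\]
For small $\eta$ this is $o(1/b_n)$.

\medskip
(c) Let $X_0$ be the thin set, so that $\e f\ge1-C1_{X_0}$. The function $\e\psi$ is integrable, has mean zero and
satisfies $\e\psi\ge-CR_0$. We use the following estimate, proved in the Appendix.

\begin{sublemma}
For every $\eta>0$,\quad $P\bigl(\min_{k\le n}\sum_{j<k}\e\psi\circ\sigma^j\le-\eta n\bigr)=O(n^{-\infty})$.
\end{sublemma}

Discard the orbits which at some time in $[0,n)$ are in $X_0$ during an excursion with $R_0>n^{1/4}$. Their measure is at
most $n\int R_01_{\{R_0>n^{1/4}\}}dP=O(n^{-\infty})$. Discard also those for which some visit time in $[0,n)$ starts a run of at
most $n$ excursions over which the sum of $\e f$ is at most $-\epsilon n/5$. By invariance and the Sublemma, their measure
is $O(n^{-\infty})$ too.

For a remaining orbit in $E_n^c$, cut $[0,n)$ at the visit times. One piece has length at least $\epsilon n$. This piece and the
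two end pieces together contribute at least $\epsilon n-Cn^{1/4}$ to $\e S_n$. The other pieces form at most two runs of
complete excursions. Hence $\e S_n\ge\epsilon n/2$ for large $n$, and $h(S_n-z)=0$ whenever $\e z\le\epsilon n/4$. As $b_n$ grows
at most polynomially, the integral over $E_n^c$ is $o(1/b_n)$. \qed

\subsection{Sharpness}\label{ss:sharp}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Sufficiency is Theorem \ref{t:full}(a). For necessity, let $f=f_*$ outside the base, and take $u=v=1$, $z=nf_*$ and
$h\ge0$ with $h(0)=1$. On $\{N_n=0\}\subset E_n^c$ we have $S_n=z$. So the integral over $E_n^c$ is at least $\tau(n)$,
and by Theorem \ref{t:main} the LLT forces $b_n\tau(n)\to0$.

For the existence statement take two letters $\mathsf a\ne\mathsf b$. Let the $k$th coordinate of $\psi$, $1\le k\le d$, be the
indicator of the cylinder $\mathsf a\mathsf b^k\mathsf a$ minus its mean. Put $f=\psi$ on $Y$ and $f=0$ elsewhere. As a bounded
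local function on a Gibbs--Markov shift, $\psi$ satisfies the functional central limit theorem. Its covariance is
degenerate only if some $t\psi$ with $t\ne0$ is a H\"older coboundary, and then the sums of $t\psi$ over periodic orbits
vanish (cf.\ \cite{AD}). The orbits $\mathsf a^\infty$ and $(\mathsf a\mathsf b^k)^\infty$ exclude this. Finally, $S_n$ is a sum of
$N_n$ consecutive values of $\psi$ and $N_n/n\to1/\bar R$ almost surely. So $S_n/\sqrt n$ has a nondegenerate Gaussian limit.
\end{proof}

\begin{rem}
In Theorem \ref{t:full}(b) one cannot allow $\beta'=\beta$. Take the function just constructed, $d\ge3$, and a tower with
$R\in\{2^j:j\ge0\}$ and $P(R=2^j)\asymp2^{-jd/2}$. Then $\beta=d/2$ and $P(R>n)=O(n^{-d/2})$. Let $u=v=1_Y$ and $z=0$, and let
$h\ge0$ equal $1$ on the range of $\psi$. The integral over $E_n^c$ is at least $P(R=n)/\bar R$, which is not $o(n^{-d/2})$.
\end{rem}

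\begin{rem}
In Theorem \ref{t:full}(c) it is not enough that $f$ be bounded away from zero. Let $1<\alpha<2$. Take independent letters
$(\mathbf v,j)$ with probability proportional to $j^{-1-\alpha}$, where $j\ge1$ and $\pm\mathbf v$ is a standard basis vector. Put
$R=j$, and $f=\mathbf v$ along the excursion. The functional stable limit theorem for independent summands gives assumption 3
with $B_n=n^{1/\alpha}\mathrm{Id}$. For even $n$, the word $(\mathbf v,n/2)(-\mathbf v,n/2)$ has probability of order $n^{-2-2\alpha}$ and
gives $S_n=0$. So for $d\ge2\alpha(1+\alpha)$ the LLT fails at $z=0$, even with $u=v=1_Y$.
\end{rem}

\subsection{Billiards}

We use the following known facts. The collision maps listed below are mixing and are modelled by two-sided Young towers
with contraction at the returns (see also \cite{AMM} for this class of towers). Each tower is built over the first return
map to a set $X_0$ which avoids the source of slow mixing. That return map has a tower with exponential tails, so $X_0$ is
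thin. Moreover, $P(R>n)=O(n^{-\alpha+\eta})$ for every $\eta>0$, where
\begin{itemize}
\item $\alpha=2$ for the stadium \cite{Mar,CZ} and for the dispersing billiards with cusps of \cite{CM};
\item $\alpha=3$ for the Bunimovich flowers of \cite{CZ};
\item $\alpha\in(1,2)$ depends on the flatness for the billiards with a flat cusp of \cite{Zh,JZ}.
\end{itemize}
Assumption 3 holds for typical scalar H\"older functions, with $B_n=\sqrt{n\log n}$ for the stadium and for cusps
\cite{BG,BCD}, and with $B_n=n^{1/\alpha}$ for flat cusps \cite{JZ}. For flowers $R\in L^2$, and the central limit theorem
holds in every dimension \cite{MV}.

\begin{cor}
Let $f$ be a H\"older function satisfying assumption 3. The LLT holds, uniformly in $z$,
\begin{enumerate}
\item for the stadium and for billiards with cusps, if $d=1$ and $B_n=\sqrt{n\log n}$ or $B_n=\sqrt n$;
\item for flowers, if $d\le3$ and $B_n=\sqrt n\,\mathrm{Id}$;
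\item for flat cusps with $d=1$ and $B_n=n^{1/\alpha}$, if $u$ vanishes outside $X_0$ or if $\alpha>(1+\sqrt5)/2$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\tau(n)=O(n^{1-\alpha+\eta})$. So Theorem \ref{t:full}(a) applies in the first two cases, and in the third when
$\alpha-1>1/\alpha$. If $u$ vanishes outside $X_0$, use Theorem \ref{t:full}(b) with $\beta=1/\alpha<1$.
\end{proof}

\section*{Appendix: Proof of the Sublemma}

Let $\psi'=\max(\e\psi_L,-n^{1/4})$. By \eqref{e:reg} and the bound $\e\psi\ge-CR_0$,
\[
 P\bigl(|\psi'-\e\psi|>\theta^{L/2}\bigr)=O(n^{-\infty}).
\]
It therefore suffices to show that, with probability $1-O(n^{-\infty})$, the first $n$ partial sums of $\psi'$ all exceed
$-3\eta n/4$. Since $\e\psi-\psi'\le|\e\psi|+n^{1/4}$, the same estimate shows that $\int(\e\psi-\psi')^+dP\to0$.

Cut the indices into segments of length $3L$. Let $Y_k$ be the negative part of the sum of $\psi'\circ\sigma^j$ over the $k$th
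segment. Then $0\le Y_k\le3Ln^{1/4}$, and $\int Y_k\,dP=o(L)$ by the $L^1$ ergodic theorem for $\e\psi$. The variables $Y_k$ with
$k$ of a given parity depend on disjoint intervals of coordinates. By \eqref{e:gibbs}, the conditional expectation of each of
them, given the earlier ones, is $o(L)$ uniformly. Sum over the complete segments of one parity in $[0,n)$ and use
$e^y\le1+2y$ on $[0,1]$. This gives
\[
 \int\exp\Bigl(\sum_k\frac{Y_k}{3Ln^{1/4}}\Bigr)dP\le\exp\bigl(o(n^{3/4}/L)\bigr).
\]
Hence $P(\sum_kY_k\ge\eta n/4)\le\exp(-cn^{3/4}/L)$ for each parity. Outside these two events, each of the first $n$ partial sums of
$\psi'$ is at least $-\eta n/2-3Ln^{1/4}$, which exceeds $-3\eta n/4$ for large $n$. \qed

\end{document}
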